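# Optimal Margins of Victory for All Tournament Solutions

Claude

*Autonomous unpublished manuscript*

## Abstract

A tournament solution should single out few alternatives, and its verdict should survive the reversal of a few pairwise comparisons. We determine the trade-off between these goals over *all* tournament solutions, assuming only neutrality. In a uniformly random tournament on $n$ alternatives, given that a solution excludes at least one alternative, the expected number of edge reversals needed to change its choice set is at most $(1+o(1))\sqrt{2n/\ln n}$. Copeland's rule attains a quarter of this, so it is the most robust discriminating solution up to a factor of four. With $k=o(n)$ winners, the best possible margin of victory of a typical winner has order $\sqrt{n/\log(n/k)}$. We also show that a neutral rule can rank all alternatives as robustly, up to a constant factor, as it can select one. Finally, the margin of victory determines, up to a logarithmic factor, how robustly a solution can be refined to a single winner. The upper bounds extend to non-uniform models and rest on a new isoperimetric inequality, which we derive from Plünnecke's sumset inequality.

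## 1 Introduction

Round-robin competitions and majority elections both produce a tournament, and a *tournament solution* turns this tournament into a set of winners (Laslier 1997; Brandt, Brill, and Harrenstein 2016). Many classical solutions are indecisive. In almost all large tournaments, the top cycle, the uncovered set, the Banks set, and the minimal covering set exclude no alternative (Fey 2008; Scott and Fey 2012).

To separate the winners of such solutions, Brill, Schmidt-Kraepelin, and Suksompong (2020) introduced the *margin of victory (MoV)*. It counts the edge reversals needed to move an alternative out of, or into, the choice set. It therefore also measures how well a verdict resists errors and bribery. They showed that the MoV of a winner can be as large as $\lfloor n/2\rfloor$ for each solution they considered. For the top cycle, margins close to $n/2$ are even typical (Brill, Schmidt-Kraepelin, and Suksompong 2021). However, the top cycle typically selects everything. Copeland's rule typically selects a single winner, but its lead has order only $\sqrt{n/\log n}$.

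This raises the question of whether some better solution is both decisive and robust. The space of candidates is large. A solution may ignore scores altogether, it may be hard to compute, and it may spread its dependence over all $\binom n2$ edges.

In this paper, we show that no such solution exists. Treating the alternatives equally already forces every solution that excludes anything to be as fragile as Copeland's rule, up to a small constant factor. We then show how much can be decided at exactly this level of robustness.

### 1.1 Our Results

Table 1 lists the bounds for uniformly random tournaments. Each upper bound holds for every neutral rule and is attained up to a constant factor.

| Quantity | Optimal order | Upper bound | Attained by |
|---|---|---|---|
| Reversals needed to change a choice set that excludes some alternative | $\sqrt{n/\log n}$ | Theorem 7 | Copeland, within a factor 4 (Corollary 12) |
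| MoV of a typical winner, with $k=o(n)$ winners | $\sqrt{n/\log(n/k)}$ | Theorem 8 | top-$k$ Copeland, within a factor 4 (Theorem 11) |
| Reversals needed to change a strict ranking of all alternatives | $\sqrt{n/\log n}$ | Theorem 7 | a new rule (Theorem 14) |
| Largest difference between two MoV values | $\sqrt{n\log n}$ | Theorem 9 | Copeland |

*Table 1: Overview of the results for uniformly random tournaments on $n$ alternatives.*

The first upper bound also holds, with a different constant, in the Condorcet random model and in other models without large gaps in strength (Theorem 10). In addition, Theorem 15 shows that the MoV governs how robustly a given solution can be refined to a single winner.

The upper bounds apply to the bipartisan set and the Markov set, whose margins Brill et al. (2020) proposed to study. They also apply to the refinement that keeps the alternatives of highest MoV, since that refinement is itself a tournament solution.

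### 1.2 Related Work

Earlier analyses of the MoV treat one solution at a time. Brill et al. (2020, 2021) study the Copeland set, the top cycle, the uncovered set, $k$-kings, and the Banks set. Döring and Peters (2023) study three weighted solutions. Discriminative power in random tournaments has been examined by Fisher and Ryan (1995), Fey (2008), Scott and Fey (2012), and Saile and Suksompong (2020). Brandt et al. (2018) prove that every *stable* solution selects at least half of the alternatives on average. To our knowledge, no sharp bound on the MoV was known for the class of all solutions.

In voting, margins of victory are attached to outcomes as a whole (e.g., Xia 2012). For two candidates, Harper's (1966) isoperimetric inequality shows that majority is the balanced rule most resistant to adversarial changes; see Heilman (2020, Proposition 2.3), who credits the argument to Kane. Our main result is an analogue for tournaments. Applied directly to a single-winner solution, however, Harper's inequality gives only $O(n/\sqrt{\log n})$.

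Our upper bounds combine Plünnecke's inequality with concentration of measure. Sanders (2011) used these two tools together for a problem on sumsets. Braverman and Minzer (2021) found a related effect of permutation symmetry on the surface area of tiling bodies, by different methods.

Our constructions use three known ideas:

- correlated sampling as a rounding method (Holenstein 2007; Kindler et al. 2008);
- the Laplace and exponential mechanisms of differential privacy (Dwork et al. 2006; McSherry and Talwar 2007), which Bun et al. (2023) combine with correlated sampling;
- the robust asymmetry and alignment of random graphs (Kim, Sudakov, and Vu 2002; Cullina and Kiyavash 2016).

The order of the gap between the two largest degrees of a random graph is classical (Bollobás 1981). We prove the version for Copeland scores that we need.

## 2 Preliminaries

All tournaments are on the set $V=\{1,\dots,n\}$, where $n\ge3$. We write $\deg(x)$ for the outdegree of $x$, and $\operatorname{dist}(T,T')$ for the number of pairs that $T$ and $T'$ orient differently. A permutation $\pi$ of $V$ turns $T$ into the relabelled tournament $\pi T$.

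A *tournament solution* $S$ assigns to each $T$ a nonempty *choice set* $S(T)\subseteq V$. As usual, it must be *neutral*, meaning that $S(\pi T)=\pi S(T)$. We disregard the solution that selects $V$ in every tournament on $V$, so all margins below are finite. The *Copeland set* $\mathit{CO}(T)$ consists of the alternatives of maximum outdegree.

**Definition 1.** For $x\in S(T)$, the margin $\mathsf{MoV}_S(x,T)$ is the least distance from $T$ to a tournament in which $x$ is not selected. For $x\notin S(T)$, it is minus the least distance to a tournament in which $x$ is selected. The *margin of the choice set* is
$$\mathsf{MoV}_S(T)=\min_{x\in V}|\mathsf{MoV}_S(x,T)|.$$

Thus $\mathsf{MoV}_S(T)>d$ exactly when no set of at most $d$ reversals changes the choice set. We also use the shifted margin
$$F_x(T)=\mathsf{MoV}_S(x,T)-\tfrac12\operatorname{sgn}\mathsf{MoV}_S(x,T).$$
One reversal changes $F_x$ by at most $1$. This is clear if the status of $x$ stays the same, and otherwise $F_x$ moves between $\frac12$ and $-\frac12$.

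Unless stated otherwise, $T$ is uniformly random. "With high probability" means with probability $1-o(1)$ as $n\to\infty$. Besides the Chernoff–Hoeffding bounds, we use two published results.

**Lemma 2** (McDiarmid 1989). *Let $g$ be a function of at most $q$ independent random variables, and suppose that changing one variable changes $g$ by at most $c$. Then $\mathbb E e^{g-\mathbb Eg}\le e^{qc^2/8}$, and $\Pr[g\ge\mathbb Eg+t]\le e^{-2t^2/(qc^2)}$ for $t\ge0$.*

**Lemma 3** (Plünnecke 1970; in this form Petridis 2012, Theorem 3.1). *Let $A$ and $B$ be finite nonempty subsets of an abelian group with $|A+B|\le K|A|$. Then there is a nonempty $A'\subseteq A$ such that $|A'+hB|\le K^h|A'|$ for all integers $h\ge1$. Here $hB$ is the $h$-fold sumset of $B$.*

## 3 Symmetry Forces Expansion

Consider the tournaments in which a solution selects a given proper subset of $V$. Exchanging a winner and a non-winner moves this family entirely off itself, yet affects fewer than $2n$ edges. We show that any set with many such displacements has a large boundary, whatever the dimension of the surrounding space.

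Let $\Omega=\Sigma^I$, where $\Sigma$ and $I$ are finite. We equip $\Omega$ with the uniform measure $\mu$ and the Hamming distance. For $A\subseteq\Omega$, let $A^{+d}$ be the set of points within distance $d$ of $A$.

**Definition 4.** A *$q$-local symmetry* is a distance-preserving bijection $\tau:\Omega\to\Omega$ that leaves unchanged all coordinates outside some fixed set of at most $q$ coordinates. A set $A$ is *$(M,q)$-spread* if there are $q$-local symmetries $\tau_1,\dots,\tau_m$ such that every point lies in at most $m/M$ of the sets $\tau_i(A)$.

The tournaments on $V$ form such a space, with one binary coordinate per pair. Every transposition of $V$ acts on it as a $2n$-local symmetry.

**Lemma 5.** *Let $A$ be nonempty and $(M,q)$-spread, and let $d\ge1$ be an integer. Put $K=\mu(A^{+d})/\mu(A)$ and $\lambda=(\ln K)/d$. Then, for every $\theta>\lambda$,*
$$M\le e^{\theta^2q}\left(\frac{K\theta}{\theta-\lambda}\right)^3 .$$

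*Proof.* The proof has two parts. First, we use the growth of $A$ at distance $d$ to build a slowly varying function whose mean is comparable to the measure of a subset $A'\subseteq A$. Second, we show that this function must also have substantial mass on every set $\tau_i(A')$.

Identify $\Sigma$ with a cyclic group, and let $B$ be the set of points with at most $d$ nonzero coordinates. Adding $hB$ to a set gives its neighbourhood of radius $hd$. By Lemma 3, there is a nonempty $A'\subseteq A$ whose neighbourhood of radius $hd$ has measure at most $K^h\mu(A')$ for every $h$.

Let $\varphi(\omega)$ be the distance from $\omega$ to $A'$, and put $f=e^{-\theta\varphi}$. For real $s\ge0$ we have
$$\mu(\varphi\le s)\le K^{\lceil s/d\rceil}\mu(A')\le Ke^{\lambda s}\mu(A').$$
Hence
$$\mathbb Ef=\int_0^\infty\theta e^{-\theta s}\mu(\varphi\le s)\,ds\le\frac{K\theta}{\theta-\lambda}\,\mu(A').\tag{1}$$

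For the second part, fix $\tau=\tau_i$, and let $J$ be a set of at most $q$ coordinates outside which $\tau$ changes nothing. Consider
$$g=-\theta\left(\tfrac32\varphi-\tfrac12\,\varphi\circ\tau\right),\qquad\text{so that}\qquad e^g=f^{3/2}(f\circ\tau)^{-1/2}.$$
Both $\varphi$ and $\varphi\circ\tau$ are $1$-Lipschitz, so changing one coordinate changes $g$ by at most $2\theta$.

Condition on the coordinates outside $J$. The map $\tau$ permutes the points that satisfy this condition, so $\varphi$ and $\varphi\circ\tau$ have the same conditional mean $\bar\varphi$. The conditional mean of $g$ is therefore $-\theta\bar\varphi$. By Lemma 2, the conditional mean of $e^g$ is at most $e^{\theta^2q/2}e^{-\theta\bar\varphi}$. By Jensen's inequality, $e^{-\theta\bar\varphi}$ is at most the conditional mean of $f$. Averaging over the condition gives
$$\mathbb Ee^g\le e^{\theta^2q/2}\,\mathbb Ef.\tag{2}$$

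Since $f=1$ on $A'$, we have the pointwise identity
$$\mathbf 1_{A'}=\big(\mathbf 1_{A'}\cdot f\circ\tau\big)^{1/3}\,(e^g)^{2/3}.$$
Hölder's inequality and (2) yield
$$\mu(A')^3\le\mathbb E[\mathbf 1_{A'}\cdot f\circ\tau]\,(\mathbb Ee^g)^2\le e^{\theta^2q}(\mathbb Ef)^2\,\mathbb E[\mathbf 1_{\tau(A')}f].$$
Now sum over $\tau_1,\dots,\tau_m$. Every point lies in at most $m/M$ of the sets $\tau_i(A')$, so
$$m\,\mu(A')^3\le\frac mM\,e^{\theta^2q}(\mathbb Ef)^3 .$$
Together with (1), this proves the lemma. ∎

**Corollary 6.** *In the setting of Lemma 5, let $L=\ln M$.*

1. *If $M\ge2$, then $\ln K\ge\frac1{20}\min\{d\sqrt{L/q},\,L\}$.*
2. *If $L\to\infty$ and $d=o(\sqrt{qL})$, then $\ln K\ge(1-o(1))\,d\sqrt{L/q}$.*

*Proof.* Suppose that the first statement fails, and take $\theta=\sqrt{L/(2q)}$. Then $\lambda<0.071\,\theta$ and $\ln K<L/20$. Taking logarithms in Lemma 5 gives
$$L\le\tfrac12L+\tfrac3{20}L+3\ln\tfrac1{0.929}<0.65L+0.23,$$
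which contradicts $L\ge\ln2$.

For the second statement, fix $\varepsilon\in(0,1)$ and take $\theta=\sqrt{(1-\varepsilon)L/q}$. If $\lambda\le(1-\varepsilon)\theta$, then Lemma 5 gives
$$\varepsilon L\le3d\sqrt{L/q}+3\ln(1/\varepsilon).$$
The right side is $o(L)$. So eventually $\lambda>(1-\varepsilon)^{3/2}\sqrt{L/q}$, and $\varepsilon$ was arbitrary. ∎

## 4 Upper Bounds on the Margin of Victory

All error terms in this section are uniform over the tournament solution $S$.

### 4.1 Choice Sets

We begin with the main result.

**Theorem 7.** *There is a sequence $\lambda_n=(1-o(1))\sqrt{\ln n/(2n)}$ such that, for every tournament solution $S$ and every integer $d\ge0$,*
$$\Pr\big[\mathsf{MoV}_S(T)>d\;\big|\;S(T)\ne V\big]\le e^{-\lambda_nd}.$$
*In particular,*
$$\mathbb E\big[\mathsf{MoV}_S(T)\;\big|\;S(T)\neq V\big]\le(1+o(1))\sqrt{2n/\ln n}.$$

*Proof.* Fix a nonempty set $X\subsetneq V$. Let $A_j$ be the set of tournaments $T$ with $S(T)=X$ and $\mathsf{MoV}_S(T)>j$.

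Consider the identity together with the transpositions $(x\,y)$ for $x\in X$ and $y\notin X$. There are $1+|X|(n-|X|)\ge n$ of these permutations, and they map $X$ to distinct sets. By neutrality, $S$ selects $\tau X$ throughout $\tau(A_j)$. The images of $A_j$ are therefore pairwise disjoint, and $A_j$ is $(n,2n)$-spread.

Corollary 6, applied with radius $1$, gives $\mu(A_j^{+1})\ge e^{\lambda_n}\mu(A_j)$ for a sequence $\lambda_n$ as in the statement. For $j\ge1$ we have $A_j^{+1}\subseteq A_{j-1}$. Hence
$$\mu(A_d)\le e^{-\lambda_nd}\mu(A_0)=e^{-\lambda_nd}\Pr[S(T)=X].$$
Summing over $X$ proves the tail bound. Summing the tail bound over $d\ge0$ bounds the expectation by $1/(1-e^{-\lambda_n})$. ∎

In other words, a solution whose choice set withstands $\omega(\sqrt{n/\log n})$ reversals in almost all tournaments must select every alternative in almost all tournaments.

### 4.2 Winners

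The margin of a choice set is determined by its most vulnerable alternative. Next, we bound the margin of a typical winner in terms of the number of winners. Let $w_S(k,d)$ be the expected number of winners with MoV greater than $d$, where tournaments with more than $k$ winners contribute zero.

**Theorem 8.** *Let $1\le k\le n/2$, let $L=\ln(n/k)$, and let $d\ge0$ be an integer. Every tournament solution $S$ satisfies*
$$w_S(k,d)\le\mathbb E|S(T)|\cdot\exp\Big(-\tfrac1{20}\min\big\{d\sqrt{L/(2n)},\,L\big\}\Big).$$
*If $k=o(n)$ and $d=o(\sqrt{nL})$, then*
$$w_S(k,d)\le\mathbb E|S(T)|\cdot\exp\Big(-(1-o(1))\,d\sqrt{L/(2n)}\Big).$$

*Proof.* The case $d=0$ is trivial. Fix $x\in V$, and let $A$ be the set of tournaments with $|S(T)|\le k$ and $\mathsf{MoV}_S(x,T)>d$. For $y\in V$, let $\tau_y$ exchange $x$ and $y$, with $\tau_x$ the identity.

If $T\in\tau_y(A)$, then $y\in S(T)$ and $|S(T)|\le k$. So each tournament lies in at most $k$ of the $n$ sets $\tau_y(A)$, and $A$ is $(n/k,2n)$-spread. Moreover, $x$ is selected throughout $A^{+d}$. Neutrality gives
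$$w_S(k,d)=n\mu(A)\qquad\text{and}\qquad\mathbb E|S(T)|=n\Pr[x\in S(T)]\ge n\mu(A^{+d}).$$
Both claims now follow from Corollary 6. ∎

### 4.3 Non-Winners

To bound the margins of all alternatives at once, concentration of measure suffices. We state the result for arbitrary independent edges, in the model of Saile and Suksompong (2020). Let $x$ dominate $y$ with probability $p_{xy}=1-p_{yx}$, independently across pairs, and put
$$\delta(x,y)=\sum_{z\ne x,y}|p_{xz}-p_{yz}|.$$

**Theorem 9.** *For every tournament solution $S$ and all edge probabilities, with probability at least $1-n^{-1/4}$, all $x,y\in V$ satisfy*
$$|\mathsf{MoV}_S(x,T)-\mathsf{MoV}_S(y,T)|\le2\delta(x,y)+3\sqrt{n\ln n}+2 .$$

*Proof.* Let $\tau=(x\,y)$, and condition on the edges incident to neither $x$ nor $y$. The conditional distributions of $T$ and $\tau T$ can be coupled edge by edge with expected distance at most $2\delta(x,y)+1$. By neutrality, $F_y(T)=F_x(\tau T)$. Since $F_x$ is $1$-Lipschitz, the conditional mean of $F_x-F_y$ is at most $2\delta(x,y)+1$.

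Fewer than $2n$ edges remain random, and each changes $F_x-F_y$ by at most $2$. By Lemma 2, this difference exceeds its conditional mean by $3\sqrt{n\ln n}$ with probability at most $n^{-9/4}$. Take a union bound over ordered pairs, and recall that $F_x$ differs from $\mathsf{MoV}_S(x,T)$ by $\frac12$. ∎

In the uniform model we have $\delta=0$, and some alternative always has positive MoV. So, for every solution, with high probability *every* non-winner can be made a winner by $O(\sqrt{n\log n})$ reversals. The MoV also takes only $O(\sqrt{n\log n})$ distinct values, which bears on a question of Brill et al. (2021). The order is tight for Copeland, because the highest outdegree exceeds $n/2$ by $\Theta(\sqrt{n\log n})$ with high probability (Moon 1968).

The bipartisan set excludes some alternative with high probability (Fisher and Ryan 1995). So do the Markov set and the Slater set, which can equal $V$ only in regular tournaments. For these three solutions, all MoV values are therefore $O(\sqrt{n\log n})$ in absolute value with high probability.

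### 4.4 Non-Uniform Models

If one alternative is much stronger than all others, it can be selected with a linear margin. In the absence of such gaps, the bound of Theorem 7 persists.

**Theorem 10.** *Fix $\eta\in(0,\frac12]$ and $t>0$. Suppose that the edges are independent and that $\delta(i,i+1)\le n^{1/2-\eta}$ for all $i<n$. Then every tournament solution $S$ satisfies*
$$\Pr\Big[S(T)\ne V\text{ and }\mathsf{MoV}_S(T)>t\sqrt{n/\ln n}\Big]\le e^{-t\sqrt{\eta/8}}+o(1).$$

In the *Condorcet random model*, $p_{ij}$ has a common value for all $i<j$. There $\delta(i,i+1)=0$, so the theorem applies at every noise level. It also covers Bradley–Terry models in which consecutive log-strengths differ by at most $n^{-1/2-\eta}$.

*Proof.* The idea is to make a short block of consecutive alternatives exactly interchangeable, at the cost of few reversals. Put
$$m=\lceil n^{\eta/4}\rceil,\qquad s=\lceil n^{1/2-\eta/4}\rceil,\qquad d=\lfloor t\sqrt{n/\ln n}\rfloor,$$
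and note that $s=o(d)$.

For fixed $n$, the probability in question is continuous in the $p_{xy}$. We may therefore assume that they are multiples of $1/r$ for an even integer $r$, provided we weaken the hypothesis to $\delta(i,i+1)\le2n^{1/2-\eta}$.

For $x<y$, draw $\omega_{xy}$ independently and uniformly from $\Sigma=\{\frac1{2r},\frac3{2r},\dots,\frac{2r-1}{2r}\}$, and set $\omega_{yx}=1-\omega_{xy}$. Let $x$ dominate $y$ in $T(\omega)$ if $\omega_{xy}<p_{xy}$. Then $T(\omega)$ has the required distribution. Permutations act on $\omega$ by $(\pi\omega)_{\pi(x)\pi(y)}=\omega_{xy}$, and transpositions are $2n$-local symmetries.

A *block* is a set $U$ of $m$ consecutive alternatives. Let $u$ be its first element. Define $T^U(\omega)$ in the same way as $T(\omega)$, but with the following probabilities:

- $\frac12$ for pairs inside $U$;
- $p_{uz}$ in place of $p_{xz}$ for $x\in U$ and $z\notin U$;
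- the original probabilities for pairs outside $U$.

Every transposition $\tau$ within $U$ then satisfies $T^U(\tau\omega)=\tau T^U(\omega)$.

The distance between $T(\omega)$ and $T^U(\omega)$ is a sum of independent indicators, with mean at most $2m^2n^{1/2-\eta}+m^2=o(s)$. Call $\omega$ *typical* if this distance is at most $s$ for every block. By the Chernoff bound, $\omega$ is typical with probability at least $1-n2^{-s}$ for large $n$.

Fix a nonempty set $X\subsetneq V$, and choose a block $U$ that meets both $X$ and $V\setminus X$. Let $A$ be the set of typical $\omega$ with $S(T(\omega))=X$ and $\mathsf{MoV}_S(T(\omega))>d$.

Suppose that $\omega'$ is within distance $j\le d-s$ of some $\omega\in A$. Then both $T(\omega')$ and $T^U(\omega')$ are within distance $d$ of $T(\omega)$, so $S$ selects $X$ in both. Consider the identity and the transpositions between $U\cap X$ and $U\setminus X$. There are at least $m$ of them, and they map $A^{+j}$ to pairwise disjoint sets, because $S(T^U(\cdot))$ takes a different value on each. Hence $A^{+j}$ is $(m,2n)$-spread.

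Apply Corollary 6 with radius $1$ to $A^{+j}$ for $j=0,\dots,d-s-1$. With $\lambda=(1-o(1))\sqrt{\eta\ln n/(8n)}$, we obtain
$$e^{\lambda(d-s)}\mu(A)\le\mu(A^{+(d-s)})\le\Pr[S(T)=X].$$
Summing over $X$ and adding the probability that $\omega$ is not typical completes the proof. ∎

## 5 Lower Bounds on the Margin of Victory

We return to the uniform model and construct rules that match the bounds above.

### 5.1 Copeland

Let $\mathit{CO}_k(T)$ consist of those $x$ for which at most $k$ alternatives, including $x$, have outdegree at least $\deg(x)$. Such alternatives number at most $k$. If there are none, let $\mathit{CO}_k(T)=\mathit{CO}(T)$. Note that $\mathit{CO}_1=\mathit{CO}$.

**Theorem 11.** *Let $1\le k=o(n)$, let $L=\ln(n/k)$, and let $d=o(\sqrt{nL})$ be a nonnegative integer. Then $\mathbb E|\mathit{CO}_k(T)|\le(1+o(1))k$ and*
$$w_{\mathit{CO}_k}(k,d)\ge(1-o(1))\,k\exp\Big(-(4+o(1))\,d\sqrt{L/(2n)}\Big).$$
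*For $k=1$, the right side is also a lower bound on the probability that $|\mathit{CO}(T)|=1$ and $\mathsf{MoV}_{\mathit{CO}}(T)>d$.*

*Proof.* Let $B$ be binomial with parameters $n-1$ and $\frac12$, and put
$$h=\tfrac{n-1}2+\sqrt{n(L+\ln L)/2}.$$
Hoeffding's inequality gives $\Pr[B>h]\le k/(nL)$. For $0\le j\le h+d+3$,
$$\frac{\Pr[B=j+1]}{\Pr[B=j]}=\frac{n-1-j}{j+1}\ge e^{-\kappa},\qquad\text{where }\kappa=(4+o(1))\sqrt{L/(2n)}.$$

Let $\Delta_x$ be the $k$-th largest outdegree in the tournament obtained by deleting $x$. The outdegree of $x$ is independent of $\Delta_x$ and distributed as $B$. Put $a=\sum_x\Pr[\Delta_x\le\deg(x)\le h]$. For $0\le r\le d+3$, shifting the value of $\deg(x)$ by $r$ gives
$$\sum_x\Pr[\deg(x)\ge\Delta_x+r]\ge e^{-\kappa r}a.\tag{3}$$

Suppose that $\deg(x)\ge\Delta_x+d+3$. Then all but at most $k-1$ of the other alternatives $y$ satisfy $\deg(y)\le\Delta_x+1\le\deg(x)-d-2$. A reversal lowers $\deg(x)-\deg(y)$ by at most $1$, except that reversing the edge between $x$ and $y$ can lower it by $2$. So $x$ stays strictly ahead of each such $y$ after any $d$ reversals. It follows that $x$ has MoV greater than $d$ and that $|\mathit{CO}_k(T)|\le k$. For $k=1$, the choice set remains $\{x\}$.

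Finally, let $Y=\{x:\deg(x)\ge\Delta_x\}$. This set contains every alternative that is strictly outscored by fewer than $k$ others. Hence $|Y|\ge k$ and $\mathit{CO}_k(T)\subseteq Y$. Also, $a\ge\mathbb E|Y|-k/L\ge(1-1/L)k$. Taking $r=d+3$ in (3) proves the lower bounds.

For $r=3$, the left side of (3) is at most $k$, by the case $d=0$ of the argument above. Thus $\mathbb E|Y|\le(e^{3\kappa}+1/L)k=(1+o(1))k$. ∎

The exponent in Theorem 11 is four times the one in Theorem 8. Taking $k=1$, summing over $d\le\sqrt n$, and comparing with Theorem 7 gives the following.

**Corollary 12.** *The quantity $\mathbb E[\mathsf{MoV}_S(T)\mid S(T)\ne V]$ is at least $(1-o(1))\sqrt{n/(8\ln n)}$ for $S=\mathit{CO}$. No tournament solution exceeds the value for $\mathit{CO}$ by more than a factor of $4+o(1)$.*

### 5.2 Rankings

A *ranking rule* is a neutral map from tournaments to weak orders on $V$. Its top class is a tournament solution, so Theorem 7 limits its robustness. Ranking by outdegree is far more fragile than this limit, since many alternatives have equal or nearly equal scores. We now show that the limit can be reached.

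The tool is a way of turning a randomized rule whose probabilities vary slowly into a deterministic rule that is locally constant. Fixing the random choices in advance would ordinarily destroy neutrality. We avoid this by attaching them to isomorphism classes of noisy copies of the tournament.

**Lemma 13.** *Let the permutations of $V$ act on a finite set of outcomes. For each $T$, let $\nu_T$ be a distribution that gives every outcome positive probability. Suppose that*

- *$\nu_{\pi T}(\pi z)=\nu_T(z)$ for all $\pi$, $T$ and $z$;*
- *$\nu_{T'}(z)\le e^\gamma\nu_T(z)$ whenever $\operatorname{dist}(T,T')=1$.*

*Let $\mathcal G$ be a set that contains $(T,z)$ with high probability when $T$ is uniform and $z\sim\nu_T$. Let $0\le d\le\frac13\sqrt{n\ln n}$. Then there is a neutral partial function $g$ from tournaments to outcomes such that, with probability at least*
$$(1-o(1))\exp\Big(-\big(2\gamma+108\sqrt{\ln n/n}\big)d\Big),$$
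*$g$ is defined and constant within distance $d$ of $T$, and $(T,g(T))\in\mathcal G$.*

*Proof.* We first define a random neutral partial function. We then show that it succeeds with the stated probability, and finally fix its randomness.

**Construction.** Let $\beta=18\sqrt{\ln n/n}$, and take $n$ so large that $\beta\le\frac12$. Given $T$, form a tournament $W$ by keeping each edge with probability $(1+\beta)/2$ and reversing it otherwise, independently. Independently of $W$, draw $z\sim\nu_T$. Let $\ell_T$ be the distribution of the pair $(W,z)$. Since $(1+\beta)/(1-\beta)\le e^{3\beta}$, reversing one edge of $T$ changes each probability under $\ell_T$ by a factor of at most $e^{\gamma+3\beta}$.

Permutations act on pairs $(W,z)$. For each orbit $O$, draw an independent exponential random variable $\xi_O$ of mean $1$. Given $T$, choose the orbit that minimizes $\xi_O/\ell_T(O)$. Almost surely, this orbit is unique for every $T$. If exactly one pair $(W,z)$ in the chosen orbit minimizes $\operatorname{dist}(T,W)$, set $g(T)=z$. Otherwise leave $g(T)$ undefined. As $\ell_{\pi T}(O)=\ell_T(O)$, the function $g$ is neutral.

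**Alignment.** Call $(W,z)$ *good for $T$* if $(T,z)\in\mathcal G$ and
$$\operatorname{dist}(T,\pi W)>\operatorname{dist}(T,W)+2d\qquad\text{for all }\pi\ne\mathrm{id}.\tag{4}$$
We claim that, for uniform $T$, a pair drawn from $\ell_T$ is good with high probability.

Consider a permutation $\pi$ that moves exactly $j\ge2$ alternatives. There are at most $n^j$ such permutations. At least $j(n-1)/2$ pairs of alternatives contain a moved alternative, and at most $j/2$ of these are mapped to themselves. The rest lie in cycles of length at least two under $\pi$. We can therefore choose at least $j(n-2)/6$ pairs $e$ for which the sets $\{e,\pi e\}$ are disjoint two-element sets.

For these $e$, the events that $T$ and $\pi T$ disagree on $\pi e$ are independent and have probability $\frac12$. Hoeffding's inequality gives $\Pr[\operatorname{dist}(T,\pi T)<jn/20]\le e^{-\Omega(jn)}$. By a union bound, with high probability
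$$\operatorname{dist}(T,\pi T)\ge jn/20\quad\text{for all }j\text{ and all }\pi\text{ moving }j\text{ alternatives}.$$

Fix such a $T$ and a permutation $\pi$ that moves $j\ge2$ alternatives. Put $N=\operatorname{dist}(T,\pi^{-1}T)\ge jn/20$. The difference
$$\operatorname{dist}(T,\pi W)-\operatorname{dist}(T,W)=\operatorname{dist}(\pi^{-1}T,W)-\operatorname{dist}(T,W)$$
is a sum of $N$ independent signs, each of mean $\beta$. The probability that it is at most $\beta N/2$ is at most $e^{-\beta^2N/8}\le n^{-2j}$. Moreover,
$$\beta N/2\ge\beta n/20=0.9\sqrt{n\ln n}\ge2d .$$
Since $\sum_{j\ge2}n^jn^{-2j}=o(1)$, condition (4) holds with high probability. This proves the claim.

**Robustness.** Put $s=2(\gamma+3\beta)d$. Say that an orbit $O$ *leads at $T$* if
$$\xi_O/\ell_T(O)<e^{-s}\,\xi_{O'}/\ell_T(O')\qquad\text{for all }O'\neq O.$$
The left side is exponential with rate $\ell_T(O)$. The minimum of the right sides is an independent exponential with rate $e^s(1-\ell_T(O))$. So $O$ leads with probability
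$$\frac{\ell_T(O)}{\ell_T(O)+e^s(1-\ell_T(O))}\ge e^{-s}\ell_T(O).\tag{5}$$

Suppose that $O$ leads at $T$ and contains a pair $(W,z)$ that is good for $T$. Let $\operatorname{dist}(T,T')\le d$. Passing from $T$ to $T'$ changes the probability of each orbit by a factor of at most $e^{s/2}$, so $O$ is still chosen at $T'$. By (4) and the triangle inequality, $(W,z)$ is the unique pair in $O$ closest to $T'$. Hence $g(T')=z$.

At most one orbit leads at $T$. Summing (5) over the orbits that contain a good pair shows that $g$ succeeds at $T$ with probability at least $e^{-s}$ times the $\ell_T$-probability of a good pair. Averaged over $T$, this is $(1-o(1))e^{-s}$. Some fixed choice of the values $\xi_O$ does at least as well. ∎

**Theorem 14.** *For every $0\le d\le\frac13\sqrt{n\ln n}$, there is a ranking rule $R$ that always ranks a Condorcet winner alone at the top and has the following property. With probability at least $(1-o(1))\exp(-112\,d\sqrt{\ln n/n})$,*

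1. *$R(T)$ is a linear order, and no set of at most $d$ reversals changes it;*
2. *$R(T)$ places an alternative above one of larger outdegree for only $o(n^2)$ pairs.*

*In particular, both statements hold with high probability when $d=o(\sqrt{n/\log n})$.*

*Proof.* Let $b=\sqrt{n/\ln n}$. Add to each outdegree an independent variable $\zeta_x$ with density proportional to $e^{-|t|/b}$, and sort the results. Let $\nu_T$ be the distribution of the resulting linear order. A reversal changes two outdegrees by one each, so the hypotheses of Lemma 13 hold with $\gamma=2/b$.

If $y$ is ranked above $x$ although $\deg(x)>\deg(y)$, then
$$0<\deg(x)-\deg(y)\le|\zeta_x|+|\zeta_y|.$$
The difference of the two outdegrees takes each value with probability $O(1/\sqrt n)$. So this event has probability $O(b/\sqrt n)=O(1/\sqrt{\ln n})$. By Markov's inequality, with high probability at most $n^2/(\ln n)^{1/4}$ pairs are inverted. With high probability, all outdegrees are also below $n-1-d$.

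Let $\mathcal G$ express these two conditions, and take $g$ from Lemma 13. Set $R(T)=g(T)$ if $g(T)$ is defined and $T$ has no Condorcet winner. Otherwise, rank by outdegree. If $(T,g(T))\in\mathcal G$, then no tournament within distance $d$ of $T$ has a Condorcet winner, and the theorem follows. ∎

For any $1\le k<n$, selecting the alternatives that $R$ ranks strictly below fewer than $k$ others gives a tournament solution. It has exactly $k$ winners and margin greater than $d$ with the probability above. Thus, for $d\le\frac13\sqrt{n\ln n}$, the exponent in Theorem 7 is tight up to a constant factor for every size of the choice set.

### 5.3 Refinements

We conclude with the purpose for which the MoV was introduced. A *refinement* of $S$ is a tournament solution $S^*$ with $S^*(T)\subseteq S(T)$ for all $T$.

**Theorem 15.** *Let $S$ be a tournament solution.*

1. *Suppose that, with high probability, some alternative has $\mathsf{MoV}_S(x,T)\ge D$, where $D=D(n)\ge1$. Let $d$ be a nonnegative integer with*
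$$d=o\big(\min\{D/\log n,\ \sqrt{n/\log n}\}\big).$$
*Then $S$ has a refinement $S^*$ such that, with high probability, $|S^*(T)|=1$ and $\mathsf{MoV}_{S^*}(T)>d$.*
2. *Conversely, suppose that $S$ has such a refinement for some $d=d(n)$. Then $d=o(\sqrt{n/\log n})$, and with high probability some alternative has $\mathsf{MoV}_S(x,T)>d$.*

*Proof.* For the first part, let $b=D/(4\ln n)$, and let $\nu_T(x)$ be proportional to $e^{F_x(T)/b}$. Each $F_x$ is $1$-Lipschitz, so the hypotheses of Lemma 13 hold with $\gamma=2/b$.

If some alternative has MoV at least $D$, then the alternatives with $F_x\le(D-1)/2$ have total probability at most $ne^{-D/(2b)}=1/n$. So with high probability the sampled alternative has MoV greater than $D/2$, which is at least $d$ for large $n$.

Apply Lemma 13 with $\mathcal G=\{(T,x):\mathsf{MoV}_S(x,T)>d\}$. The success probability is $1-o(1)$ by the choice of $d$. Set $S^*(T)=\{g(T)\}$ if $g(T)$ is defined and belongs to $S(T)$, and set $S^*(T)=S(T)$ otherwise. In the event of success, $g(T)$ remains a winner of $S$ within distance $d$ of $T$, so $S^*$ is constant there.

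For the second part, Theorem 7 applied to $S^*$ gives $e^{-\lambda_nd}=1-o(1)$, and hence $d=o(\sqrt{n/\log n})$. Moreover, an alternative that $S^*$ selects throughout a ball of radius $d$ is also selected by $S$ throughout that ball. ∎

The two parts differ by at most a factor of $\log n$, and they match when $D=\Omega(\sqrt{n\log n})$.

## 6 Discussion

We have determined, up to constant factors, how robust a tournament solution can be once it discriminates at all. The limit follows from neutrality alone. It cannot be avoided by dropping other axioms or by allowing unlimited computation. Lemma 5 is not specific to tournaments. For example, the proof of Theorem 7 applies without change to isomorphism-invariant rules that select vertices of a uniformly random graph.

Several questions remain open. First, we do not know the exact constant in Corollary 12, or whether Copeland is asymptotically optimal among solutions that almost always select one winner. Second, the rules in Theorems 14 and 15 come from a probabilistic existence proof, and we do not claim that they are efficient or monotonic. A polynomial-time ranking rule with comparable robustness would be valuable. Third, for the bipartisan set we have given only upper bounds, and it would be interesting to know whether its typical winner has a margin of order $\sqrt n$.
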